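# Lifshitz spaces and Lifshitz black branes as global attractors of the Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lifshitz spaces are known to solve the Ricci flow exactly. We show that they also govern its late behaviour for large, inhomogeneous data with planar symmetry, in every dimension. We first classify the self-similar solutions with Lifshitz ends. They are the Lifshitz spaces, an explicit family of wormholes, and an explicit black brane for every nonzero critical exponent. We then prove two convergence theorems with no smallness assumption. (a) Domain walls become uniformly Lifshitz at the optimal rate $(\log\lambda)^{-1/2}$, and their local exponents follow the curve shortening flow in logarithmic time. (b) Every asymptotically Lifshitz planar black brane converges, after rescaling, to the explicit black brane with the same exponents.

## 1 Introduction

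Hamilton's Ricci flow [1], usually written in the gauge-modified form of DeTurck [2], deforms a metric by a nonlinear heat equation. In gravitational physics it serves to explore the space of static geometries, and in particular the stability of Euclidean black holes [3]. A natural class on which to study it is that of the Lifshitz spaces

$$g=\ell^2\Big(-r^{2z}dt^2+\frac{dr^2}{r^2}+r^2\sum_{i=1}^D dx_i^2\Big),\tag{1}$$

which describe holographically quantum critical points with exponent $z$ [4].

Cartas-Fuentevilla, Herrera-Aguilar and Herrera-Mendoza [5] showed that (1) solves the flow, with flow parameter $\lambda$, when $\ell^2=2(z^2+D)(\lambda-\lambda_0)$. Spatially anisotropic exponents were treated in [6]. The Riemannian versions of these solutions are homogeneous expanding solitons of the type studied by Lauret [7]. Both [5] and [6] construct particular homogeneous solutions and leave the general initial value problem open.

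Convergence to such solitons is known in two settings. One is that of closed three-manifolds, where the limit is Sol. Torus bundles with symmetry were studied by Hamilton and Isenberg [8] and by Lott and Sesum [9], who obtained a power-law rate, and Lott [10] recently removed the symmetry assumption. The other setting is that of small perturbations of those solitons known to be linearly stable [11].

On noncompact manifolds, Marxen [12] studied a single warping function over a line. Bahuaud and Woolgar [13] studied rotationally symmetric flows that converge to hyperbolic space. Stability near static vacua with negative cosmological constant is investigated in [14], and inhomogeneous expanding solitons with noncompact symmetry are constructed in [15]. To our knowledge, none of these works treats large noncompact data with different exponents at the two ends, or convergence to a Lifshitz black brane.

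The purpose of this work is to solve the initial value problem in both situations. The ansatz contains that of [5] and allows a different warping function in each direction. We obtain three results.

* The self-similar solutions with Lifshitz ends are all explicit (Theorem 1). They include, for every $z\neq0$, the black brane

$$g=2(z^2+D)(\lambda-\lambda_0)\Big(-r^{2z}f\,dt^2+\frac{dr^2}{r^2f}+r^2\sum_i dx_i^2\Big),\qquad f=1-r^{-z-D/z}.\tag{2}$$

* Without a horizon, a coarse monotonicity condition forces the flow to become Lifshitz everywhere. For domain walls we find the optimal rate and the exact limiting profile of the exponents (Theorem 2).
* With a horizon, all asymptotically Lifshitz data converge to (2) or to its anisotropic version (Theorem 3). For $z=1$ this gives the global stability, within the symmetry class, of the planar AdS black hole, whose Riemannian version covers the Horowitz–Myers soliton [16].

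Section 2 reduces the flow equations and proves these results in the order listed. Section 3 discusses their meaning and the questions that remain.

## 2 Construction of the Lifshitz attractors

We study the Hamilton–DeTurck flow $\partial_\lambda g=-2\,\mathrm{Ric}+\mathcal L_Vg$, for $\lambda\ge0$, on metrics

$$g=ds^2-e^{2u_0}dt^2+\sum_{i=1}^De^{2u_i}dx_i^2 .\tag{3}$$

Here $s$ is radial arclength, and $u=(u_0,\dots,u_D)\in\mathbb R^{D+1}$ depends only on the radial position and on $\lambda$. The equations do not depend on the sign of $dt^2$. All analytic notions therefore refer to the Riemannian version of (3).

There are two cases. *Without a horizon*, $s$ ranges over $\mathbb R$. *With a horizon*, $s\ge0$ and $(s,t)$ are polar coordinates on a smooth plane, with $t$ of period $2\pi$. Then $e^{u_0}=s+O(s^3)$ is odd in $s$ and the $u_i$ are even. We always assume that the initial curvature and each of its covariant derivatives are bounded. The letters $c,C$ denote positive constants that may depend on the initial data.

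By [17], there is a unique maximal complete Ricci flow whose curvature is bounded on compact time intervals. It preserves isometries, and hence the form (3). On such intervals all derivatives of the curvature are bounded too. We use the maximum principle and the De Giorgi–Nash, Krylov–Safonov and Schauder estimates in their standard forms [18].

Put $p=u_s$. The curvature operator is diagonal, with eigenvalues $-(\partial_sp_a+p_a^2)$ and $-p_ap_b$ for $a\ne b$. By Riccati comparison, bounded curvature bounds $p$ and $p_s$, except for $p_0$ near a horizon. The Ricci tensor is

$$\mathrm{Ric}^s_s=-\sum_a(\partial_sp_a+p_a^2),\qquad \mathrm{Ric}^a_a=-\partial_sp_a-p_a\sum_bp_b .$$

With $V=-\nabla\sum_au_a$, the flow becomes $\partial_\lambda u=u_{ss}$ and $\partial_\lambda ds=|p|^2ds$.

We measure lengths in the natural unit of the flow. For $\lambda_0<0$, set

$$L^2=2(\lambda-\lambda_0),\quad \tau=\log\frac{L}{L(0)},\quad dS=\frac{ds}{L},\quad P=u_S,\quad Q=P_S,\quad m=1-|P|^2 .$$

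Thus $\tau\sim\frac12\log\lambda$, and

$$u_\tau=u_{SS},\qquad \partial_\tau dS=-m\,dS.\tag{4}$$

The operator $\Box=\partial_\tau-\partial_S^2$ is $L^2$ times the heat operator of the unmodified Ricci flow, acting on radial functions. It is therefore regular at a horizon, although $V$ is not. From (4) we get $\Box w_S=(\Box w)_S+mw_S$, and so

$$\Box P=mP,\qquad \Box Q=2mQ-2(P\cdot Q)P,\qquad \Box m=2|Q|^2-2m|P|^2 .\tag{5}$$

A constant unit vector $P=\omega$ solves (5). We call the corresponding metric the *Lifshitz space* $\omega$. The solutions of [5] have $\omega=(z,1,\dots,1)/\sqrt{z^2+D}$.

### 2.1 Self-similar solutions to the flow

Call a solution *self-similar* if $g/L^2$ changes only by radial reparametrizations and constant rescalings of the coordinates. Adding a radial field $X\partial_S$ to (4), this means

$$P_S+XP=\xi,\qquad X_S=1-|P|^2,\tag{6}$$

for a constant vector $\xi=\partial_\tau u$.

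**Theorem 1.** *The self-similar solutions for which $|P|$ is bounded away from zero at each infinite end are exactly the following.*

1. *The Lifshitz spaces.*
2. *The wormholes $P=\tanh(\mu S)\,\omega+\sqrt{1-\mu^2}\,\operatorname{sech}(\mu S)\,\nu$, with $0<\mu\le1$ and $\omega,\nu$ orthonormal.*
3. *For each $k\in\mathbb R^D$, with $N=1+|k|^2$ and $f=1-\rho^{-N}$, the black brane $g=L^2g_k$, where*

$$g_k=-\frac4N\rho^2f\,dt^2+\frac{N\,d\rho^2}{\rho^2f}+\sum_i\rho^{2k_i}dx_i^2,\qquad \rho\ge1 .\tag{7}$$

*Proof.* Put $Y=X-\xi\cdot P$. By (6), $Y_S=m-|\xi|^2+X\,\xi\cdot P$. A second differentiation gives

$$Y_{SS}+XY_S=(1+|P|^2)\,Y .$$

At infinite ends $X=(\xi-Q)\cdot P/|P|^2$ is bounded, and hence so is $Y$. At a horizon $e^{u_0}\sim LS$, so $\xi_0=1$. There $P_0=1/S+O(S)$, so (6) gives $X=1/S+O(S)$ and $Y\to0$. In both cases the maximum principle yields $Y\equiv0$.

Let $\mu=|\xi|$. If $\mu=0$, then $X=0$ and $P$ is a constant unit vector. Otherwise write $P=X\xi/\mu^2+P^\perp$. The system (6) becomes equivalent to

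$$X_S=\mu^2-X^2,\qquad P^\perp_S=-XP^\perp,\qquad |P^\perp|^2=(1-\mu^2)(1-X^2/\mu^2).$$

Without a horizon, $X=\pm\mu$ or $X=\mu\tanh\mu S$ after a shift of $S$. These are cases 1 and 2.

With a horizon, $X=\mu\coth\mu S$ and $\xi=(1,k)$, so $\mu^2=N$. The condition $SP\to e_0=(1,0,\dots,0)$ fixes

$$P=\frac{\mu}{\sinh\mu S}\,e_0+\frac{\tanh(\mu S/2)}{\mu}\,(1,k),$$

which satisfies all three equations. Integrating, with $\rho^N=\cosh^2(\mu S/2)$, gives (7). ∎

For $k_i=1/z$ and $r=\rho^{1/z}$, the metric (7) becomes (2) after rescaling the coordinates. Formally, it is the AdS black brane with a real number $|k|^2$ of transverse dimensions.

### 2.2 Global existence and a global radial coordinate

From now on the initial metric satisfies one of two hypotheses.

**(I)** There is no horizon, and for some unit vector $e$,
$$e\cdot\big(u(s_2)-u(s_1)\big)\ge c(s_2-s_1)-C\qquad\text{for all }s_1<s_2 .$$

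**(II)** There is a horizon, and $p\to p^\infty$ as $s\to\infty$, with $p^\infty_0>0$. In this case we put $e=e_0$.

Neither hypothesis restricts the metric on a compact radial interval. We choose $|\lambda_0|$ so small that initially $|P|\le1$ in case (I), and $|q|\le1$ in case (II), where $q=(P_1,\dots,P_D)$.

**Lemma 1.** *The flow exists for all $\lambda\ge0$. In case (I), $0\le m\le1$ and $|Q|\le C$, so that $|\mathrm{Rm}|\le C/L^2$.*

*Proof.* In case (I), (5) preserves $|P|\le1$. It also gives

$$\Box(|Q|^2-3m)\le-2|Q|^2+\tfrac32\le-2(|Q|^2-3m)+\tfrac32 .$$

Hence $Q$ is bounded, and the flow cannot become singular.

In case (II) we use the blow-up argument of [9, Propositions 2.5 and 2.8]. The inequality $\Box|q|^2\le2(1-|q|^2)|q|^2$ preserves $|q|\le1$. The initial injectivity radius is bounded below, because the $u_i$ are Lipschitz for $i\ge1$ and $e^{u_0}$ is bounded below at infinity. By Perelman's theorem, the flow is then noncollapsed on finite time intervals [19, Theorem 26.2].

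Suppose that the curvature blows up in finite time, and rescale at points of almost maximal curvature. The rescaled gradients of $u_1,\dots,u_D$ tend to zero. Their higher derivatives are bounded by Shi's estimates, so these tend to zero too, by interpolation. The $(s,t)$-planes therefore subconverge to a nonflat, noncollapsed, ancient two-dimensional Ricci flow with bounded curvature. Such a flow is a round shrinking sphere [19, Corollary 40.1]. This is impossible, since a pointed limit of complete planes is noncompact. ∎

The exponents at infinity do not change in finite time. Suppose that $p\to p^\infty$ at an end, and let $\nu\perp p^\infty$. Then $\nu\cdot P$ solves the linear equation (5), whose coefficient is bounded on that end. Comparison with $e^{C\tau}(\epsilon+C_\epsilon e^{-|s|})$, where $s$ is the initial arclength, gives

$$\nu\cdot P\to0\ \text{ at that end, uniformly on bounded time intervals.}\tag{8}$$

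**Lemma 2.** *Let $y=e\cdot u$. There is $\tau_1$ such that $y_S\ge c$ for all $\tau\ge\tau_1$.*

*Proof.* Initially we can write $y=\tilde y+w$, where $\tilde y_S\ge c$ and $w$ is bounded together with its derivatives. In case (I), take for $\tilde y$ the average of $y$ over a long moving window. In case (II), modify $y$ on a compact subset of $\{s>0\}$.

Evolve $w$ by $\Box w=0$, so that $|w|\le M$ for a constant $M$, and put $\tilde y=y-w$. Then $\Box\tilde y=0$, and $\beta=\tilde y_S$ solves $\Box\beta=m\beta$. Since $\beta\to+\infty$ at a horizon, $\beta$ has a positive lower bound on bounded time intervals.

The quotient $P/\beta$ solves $\Box(P/\beta)=2(\beta_S/\beta)(P/\beta)_S$, and it tends to $e_0$ at a horizon. Hence $|P|\le C\beta$ for all time. It follows that $\Box\beta\ge\beta(1-C^2\beta^2)$, and so $\beta\ge c_1>0$ for all time.

In the coordinate $\tilde y\in\mathbb R$ we have $w_\tau=\beta^2w_{\tilde y\tilde y}$. We apply the two-point argument of [20]. The function

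$$\Psi(d,\tau)=2M\operatorname{erf}\big(d/(c_1\sqrt{8\tau})\big)$$

is concave for $d>0$ and solves $\Psi_\tau=2c_1^2\Psi_{dd}$. For $y_1\ge y_2$, consider

$$Z=\pm\big(w(y_1,\tau)-w(y_2,\tau)\big)-\Psi(y_1-y_2,\tau)-\epsilon(\log\cosh y_1+\log\cosh y_2+C\tau).$$

On a bounded time interval $\beta^2\operatorname{sech}^2\tilde y$ is bounded, because $\beta=O(e^{-\tilde y})$ at a horizon. For large $C$ we therefore have

$$Z_\tau-\beta(y_1)^2Z_{y_1y_1}-\beta(y_2)^2Z_{y_2y_2}<0 .$$

Also $Z\le0$ initially, on the diagonal, and at infinity. Thus $Z\le0$ everywhere. Letting $\epsilon\to0$ and $y_1\to y_2$ gives $|w_{\tilde y}|\le C/\sqrt\tau$. For large $\tau$, then, $y_S=\beta(1+w_{\tilde y})\ge c_1/2$. ∎

In the proofs below we restart the clock at $\tau_1$. Then $y$ is a global radial coordinate, in which

$$\Box=\partial_\tau-y_S^2\,\partial_y^2.\tag{9}$$

### 2.3 Solutions to the flow without a horizon

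**Theorem 2.** *Assume (I).*

*(a) For $\tau\ge1$, everywhere in space,*

$$|P_S|^2+\big|1-|P|^2\big|\le C/\tau.\tag{10}$$

*In particular, every pointed limit of $g/L^2$ as $\lambda\to\infty$ is a Lifshitz space.*

*(b) Suppose that initially $p\to p_\pm\ne0$ as $s\to\pm\infty$, and that $\omega_\pm=p_\pm/|p_\pm|$ satisfy $\omega_+\neq-\omega_-$. Write $\omega_\pm=e\cos\alpha\pm\nu\sin\alpha$, with $e,\nu$ orthonormal and $0\le\alpha<\pi/2$. Then (I) holds with this $e$, and, uniformly in space,*

$$P-\frac{e+F'(y/\sqrt\tau)\,\nu}{\sqrt{1+F'(y/\sqrt\tau)^2}}\longrightarrow0\qquad(\tau\to\infty).\tag{11}$$

*Here $\sqrt\tau F(y/\sqrt\tau)$ is the curve shortening flow that starts from the graph of $|y|\tan\alpha$. If $\alpha>0$, then $\sup|P_S|\ge c/\sqrt\tau$ for large $\tau$, so the rate in (10) is optimal.*

*Proof of (a).* Put $h=y_S\in[c,1]$. By (9), the bounded vector $U=u_y=P/h$ solves $U_\tau=(h^2U_y)_y$. Consider the cylinders

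$$\mathcal C_\ell=\{|y-y_0|\le\ell,\ \tau_0-\ell^2\le\tau\le\tau_0\},\qquad \ell\le\sqrt{\tau_0}/2 .$$

The De Giorgi–Nash estimate gives $\gamma>0$ such that

$$\operatorname{osc}_{\mathcal C_\ell}U\le C(\ell/\sqrt{\tau_0})^\gamma.\tag{12}$$

Take any sequence of points whose times tend to infinity. By Lemma 1 and Shi's estimates, the translated solutions subconverge smoothly to a solution defined for all $\tau\in\mathbb R$. By (12), $U$ is constant in this limit. Hence $\Box|P|=(1-|P|^2)|P|$ with $|P|\in[c,1]$. Comparison with the corresponding ODE, started at arbitrarily early times, forces $|P|=1$. Thus $m\to0$ uniformly.

Now take $\ell=\delta\sqrt{\tau_0}$, with $\delta$ small and fixed and $\tau_0$ large. By (12) and the decay of $m$, there is a unit vector $\omega$ with $\omega\cdot P\ge15/16$ on $\mathcal C_\ell$. There the function

$$\psi=\omega\cdot P-\tfrac14|P|^2-\tfrac58$$

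takes values in $[\frac1{16},\frac18]$ and satisfies $|\psi_S|\le\frac32|Q|$. By (5),

$$\Box\psi=\tfrac12|Q|^2+m\big(\omega\cdot P-\tfrac12|P|^2\big)\ge\tfrac12|Q|^2+2m\psi .$$

Where $Q\ne0$ we also have $\Box|Q|\le2m|Q|$. So $Z=|Q|/\psi$ obeys

$$\Box Z\le3Z|Z_S|-Z^3/32 .$$

Let $\zeta=\ell^2-(y-y_0)^2-(\tau_0-\tau)$. On $\mathcal C_\ell$ we have $\Box\zeta\le3$ and $|\zeta_S|\le2\ell$. At a positive maximum of $\zeta Z$ we have $Z_S=-Z\zeta_S/\zeta$ and $\Box(\zeta Z)\ge0$. These give

$$(\zeta Z)^2/32\le6\ell\,\zeta Z+11\ell^2 .$$

Hence $\zeta Z\le C\ell$, and $|Q|(y_0,\tau_0)\le C/\sqrt{\tau_0}$. Finally, $\Box m\le C/\tau-2c^2m$ gives $m\le C/\tau$.

*Proof of (b).* Hypothesis (I) holds because $e\cdot p_\pm>0$. Write $u=ye+W(y,\tau)$ with $W\perp e$. Then

$$W_\tau=\frac{1-m}{1+|W_y|^2}\,W_{yy},\qquad |W_y|\le C,\qquad |W_{yy}|\le\frac C{\sqrt\tau}.\tag{13}$$

By (8), $W_y(y,0)\to\pm\nu\tan\alpha$ as $y\to\pm\infty$.

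Take any $\ell_j\to\infty$ and any $y_j$. After passing to a subsequence, $y_j/\ell_j\to x_*\in[-\infty,\infty]$. Set

$$W^j(y,\tau)=\ell_j^{-1}\big[W(y_j+\ell_jy,\ell_j^2\tau)-W(y_j,0)\big].$$

The bounds in (13) are invariant under this scaling. So $W^j$ subconverges locally uniformly for $\tau\ge0$, and $W^j_y$ does so for $\tau>0$. Since $m\to0$, the limit solves the curve shortening equation

$$W_\tau=\frac{W_{yy}}{1+|W_y|^2}.\tag{14}$$

It is smooth for $\tau>0$ by Schauder theory. Its initial value is $(|y+x_*|-|x_*|)\,\nu\tan\alpha$ if $x_*$ is finite, and $\pm y\,\nu\tan\alpha$ if $x_*=\pm\infty$.

The components of the limit orthogonal to $\nu$ are $O(\sqrt\tau)$ and solve a linear parabolic equation, so they vanish. For the remaining scalar equation, solutions with the bounds (13) are determined by their initial values. Indeed, the difference $d$ of two of them is $O(\sqrt\tau)$ and solves $d_\tau=a_2d_{yy}+a_1d_y$, with $0<a_2\le1$ and $|a_1|\le C/\sqrt\tau$. It therefore lies between the barriers $\pm\epsilon\big(\sqrt{1+y^2}+C(\tau+\sqrt\tau)\big)$ for every $\epsilon>0$.

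By uniqueness, the solution starting from $|y|\tan\alpha$ has the form $\sqrt\tau F(y/\sqrt\tau)$. Here $F$ is even, $F(x)-|x|\tan\alpha$ is bounded, and

$$2F''=(1+F'^2)(F-xF').$$

This is the familiar expanding curve of [21]. The function $G=F-xF'$ solves $2G'=-x(1+F'^2)G$, so it vanishes identically or nowhere. Thus for $\alpha>0$ the slope $F'$ increases strictly from $-\tan\alpha$ to $\tan\alpha$, while for $\alpha=0$ we have $F=0$.

In all cases we obtain $W_y(y_j,\ell_j^2)\to F'(x_*)\nu$. The sequences were arbitrary and $|P|\to1$, so (11) follows. If $\alpha>0$, then $P$ changes by a definite amount between $y=0$ and $y=\sqrt\tau$. This interval has $S$-length at most $\sqrt\tau/c$, which proves the lower bound. ∎

### 2.4 Solutions to the flow with a horizon

**Theorem 3.** *Assume (II), and put $k_i=p_i^\infty/p_0^\infty$. Then $|\mathrm{Rm}|\le C/L^2$ for all $\lambda\ge0$. After radial reparametrizations and constant rescalings of the $x_i$, the metrics $g/L^2$ converge smoothly on compact sets to the black brane $g_k$ of (7).*

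The proof traps the solution between members of the family (7), and then slides the two barriers together.

*Proof.* By Lemma 2, $R=e^{u_0}/L\in[0,\infty)$ is a radial coordinate; compare the gauge used in [13]. Put $\eta=\log R$, $b=P_0$ and $\sigma=\sqrt{1+R^2}$. Since $\Box\eta=-1$, equation (5) reads

$$P_\tau=P_\eta+b^2(P_{\eta\eta}-P)+(1-|q|^2)P.\tag{15}$$

Define $H$, $J$ and $B$ by

$$b=R^{-1}+RH,\qquad q=RJ,\qquad B=R_S=1+R^2H .$$

The functions $H$ and $J$ are smooth and even in $R$. We regard them as radial functions on $\mathbb R^4$, with Laplacian $\Delta=\partial_R^2+3R^{-1}\partial_R$. Then (15) becomes

$$\begin{aligned}H_\tau&=B^2\Delta H+RH_R+2H-B|J|^2,\\ J_\tau&=B^2\Delta J+RJ_R+(2-R^2|J|^2)J.\end{aligned}\tag{16}$$

On bounded time intervals, Lemmas 1 and 2 give $c\sigma\le B\le C\sigma$ and $|H|+|J|\le C/\sigma$.

The black branes are stationary solutions of (16). For $\kappa\ge0$ and $N=1+\kappa^2$, the one with $|k|=\kappa$ has $H=H_\kappa$, $B=B_\kappa$ and $|J|=J_\kappa$, where

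$$R^2=\frac4N(\rho^2-\rho^{2-N}),\qquad B_\kappa=\frac2N\rho+\Big(1-\frac2N\Big)\rho^{1-N},\qquad J_\kappa=\frac\kappa{2\rho}.\tag{17}$$

In particular $B_0=\sigma$. These functions depend continuously on $\kappa$. Locally uniformly in $\kappa$,

$$(RH_\kappa,RJ_\kappa)\to(1,\kappa)/\sqrt{1+\kappa^2}\qquad(R\to\infty).\tag{18}$$

Both $\Delta H_\kappa$ and $\Delta J_\kappa$ are $O(\sigma^{-3})$. Moreover, $q_\kappa=RJ_\kappa=\kappa\sqrt{f/N}$ is nondecreasing and smaller than $1$. So (16) gives the sign

$$B_\kappa^2\,\Delta J_\kappa=-\partial_Rq_\kappa-(1-q_\kappa^2)J_\kappa\le0.\tag{19}$$

*Step 1: comparison.* Put $j=|J|$, $d_1=H_\kappa-H$ and $d_2=j-J_\kappa$. Let $\mathcal D=\partial_\tau-B^2\Delta-R\partial_R$. Subtracting the stationary equations from (16) gives

$$\begin{aligned}\mathcal Dd_1&=c_1d_1+B(j+J_\kappa)\,d_2,\\ \mathcal Dd_2&\le c_2d_2-R^2(B+B_\kappa)(\Delta J_\kappa)\,d_1,\end{aligned}\tag{20}$$

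the second line holding where $j>0$. The diagonal coefficients are

$$c_1=2+R^2(B+B_\kappa)\Delta H_\kappa-R^2J_\kappa^2,\qquad c_2=2-R^2(j^2+jJ_\kappa+J_\kappa^2).$$

All four coefficients are bounded on bounded time intervals. By (19), the two off-diagonal ones are nonnegative. The maximum principle, with barrier $\epsilon e^{C\tau}\sigma^2$, shows that the pair of inequalities $d_1,d_2\le0$ is preserved. The first line with $\kappa=0$ shows that $H\le H_0$ is preserved as well.

*Step 2: uniform bounds.* We may choose $\lambda_0$ anew at the restart time, since this changes $L$ by a factor tending to $1$. The initial values of $(B^2-1)/R^2$ and $|q|^2$ are bounded and proportional to $L(0)^2$. So we can arrange that initially $B\le\sigma$, which means $H\le H_0$, and $|q|\le\frac12$. The initial data also satisfy

$$j\le C,\qquad B\ge c\sigma,\qquad B^2\ge1-CR^2 .$$

We claim that initially $d_1,d_2\le0$ if $\kappa$ is large. For $d_2$, note that $J_\kappa\ge\kappa/4$ where $\rho\le2$, and $RJ_\kappa\ge\frac12$ where $\rho\ge2$.

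For $d_1$, (17) gives $2\rho/N\le2\sigma/\sqrt N$. Hence $B_\kappa\le c\sigma$ where $\rho^{1-N}\le c/2$. The remaining values of $\rho$ form an interval starting at $\rho=1$, on which $\rho^{-N}\ge c^2/4$. There

$$\frac{dB_\kappa^2}{d(R^2)}=\frac1N-\frac{(N-1)(N-2)}{2N}\,\rho^{-N}\le-C$$

for large $N$, so $B_\kappa^2\le1-CR^2$. Thus $B_\kappa\le B$ everywhere, and the claim follows.

Fix such a value $\bar\kappa>|k|$. By Step 1, for all time,

$$H_{\bar\kappa}\le H\le H_0,\qquad |J|\le J_{\bar\kappa},\qquad c\sigma\le B\le\sigma.\tag{21}$$

Consider a ball in $\mathbb R^4$ whose radius is half the value of $\sigma$ at its centre, and rescale it to unit size. After multiplying $H$ and $J$ by that value of $\sigma$, (16) is a set of uniformly parabolic scalar equations with bounded coefficients, sources and solutions. The Krylov–Safonov and Schauder estimates give

$$|\nabla^nH|+|\nabla^nJ|\le C_n\sigma^{-1-n}\qquad(\tau\ge1).\tag{22}$$

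The sectional curvatures of $g/L^2$ are $-B(2H+RH_R)$, $-BJ_i$, $-B(RJ_i)_R-q_i^2$ and $-q_iq_l$. By (22) they are bounded.

*Step 3: control at infinity.* The vector $\chi=q/b-k$ is the $\eta$-derivative of $(u_1,\dots,u_D)-k\eta$. Since $\Box u_i=0$, it solves

$$\chi_\tau=(b^2\chi_\eta)_\eta+\chi_\eta.\tag{23}$$

For $\eta\ge0$, (21) gives $c\le b^2\le2$ and $|\chi|\le C$.

Fix $i$ and $\delta>0$, and let $\theta=(|\chi_i|-\delta)_+$. This is a weak subsolution of (23). By (8), it vanishes for large $\eta$ on each bounded time interval. Take the weight $\varphi=\min(\eta,1)^2e^{\eta/2}$ on $\eta\ge0$. Integration by parts and Young's inequality give

$$\frac d{d\tau}\int\theta^2\varphi\,d\eta\le\int\theta^2\Big(\frac{\varphi'^2}\varphi-\varphi'\Big)d\eta\le-\frac14\int\theta^2\varphi\,d\eta+C .$$

So $\int\theta^2\varphi\,d\eta$ is bounded for all time. By (22), $\theta$ is uniformly Lipschitz. As $\delta$ is arbitrary, $\chi\to0$ as $\eta\to\infty$, uniformly in $\tau\ge1$.

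Any limit of translates along which $\eta,\tau\to\infty$ therefore has $q=kb$. By (15), it solves

$$b_\tau=b_\eta+b^2b_{\eta\eta}+b\big(1-(1+|k|^2)b^2\big)$$

on all of $\mathbb R^2$, with $b$ between two positive constants. ODE comparison forces $b^2=1/(1+|k|^2)$. Hence

$$(RH,RJ)\to(1,k)/\sqrt{1+|k|^2}\qquad\text{as }R,\tau\to\infty\text{ jointly}.\tag{24}$$

*Step 4: identification of the limit.* Let $\Omega$ be the set of smooth local limits of $(H,J)(\cdot,\tau_n+\cdot)$ with $\tau_n\to\infty$. By (22), it is a nonempty compact set of solutions of (16), defined for all $\tau\in\mathbb R$. It is invariant under time translation. Its members satisfy (21), and they satisfy (24) as $R\to\infty$, uniformly over $\Omega$ and in time.

Let $\nu\in\mathbb R^D$ satisfy $\nu\cdot k\ge0$. For members of $\Omega$, the function $\nu\cdot q/b$ solves (23). It tends uniformly to $0$ as $\eta\to-\infty$, and to $\nu\cdot k$ as $\eta\to\infty$. A negative infimum over $\Omega$ would be attained at an interior point by some member, contradicting the strong maximum principle. So $\nu\cdot J\ge0$ for every such $\nu$. This means that $J=jk/|k|$ with $j\ge0$ smooth, or $J=0$ if $k=0$. Consequently both lines of (20) hold on $\Omega$ as equalities, everywhere.

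Let $I^+$ be the set of $\kappa\in(|k|,\infty)$ for which $d_1,d_2\le0$ for all members of $\Omega$. It contains $\bar\kappa$ and is relatively closed. To see that it is open, take $\kappa\in I^+$.

* By (18) and (24), there is $R_1$ such that $Rd_1,Rd_2\le-c$ for $R\ge R_1$. This remains true for all nearby values of $\kappa$.
* By the signs in (20), each $d_i$ is a nonpositive subsolution of a scalar linear equation. It is negative for large $R$, so by the strong maximum principle it is negative everywhere.
* By compactness and time invariance of $\Omega$, we then have $d_i\le-c$ for $R\le R_1$. This too persists for nearby $\kappa$.

Hence $I^+=(|k|,\infty)$.

If $k\ne0$, let $I^-$ be the set of $\kappa\in[0,|k|)$ for which $d_1,d_2\ge0$ on $\Omega$. It contains $0$ by (21). The same argument with signs reversed gives $I^-=[0,|k|)$. If $k=0$, the inequalities $H\le H_0$ and $j\ge0$ take its place.

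Letting $\kappa\to|k|$, we find $H=H_{|k|}$ and $j=J_{|k|}$. So $\Omega$ consists only of the black brane $g_k$. After normalizing the $x_i$ at the horizon,

$$\frac g{L^2}=\frac{dR^2}{B^2}-R^2dt^2+\sum_i\exp\Big(2\int_0^R\frac{R'J_i}{B}\,dR'\Big)dx_i^2 ,$$

and this converges smoothly on compact sets to $g_k$. ∎

## 3 Discussion and concluding remarks

The exact solutions of [5, 6] describe the late behaviour of a large class of flows. The curvature decays as $1/\lambda$, in agreement with the flat limit found there. In units of the length $L$, however, the geometry never becomes flat. It tends to a Lifshitz space or to a Lifshitz black brane.

The exponents are selected differently in the two cases. With a horizon, they are fixed by the asymptotic region, and the interior of the initial metric is forgotten. Without a horizon, the curve $u$ traced by the logarithms of the scale factors moves asymptotically by curve shortening in the time $\frac12\log\lambda$.

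Consider a wall between isotropic Lifshitz spaces with positive exponents $z_-$ and $z_+$. Theorem 2 shows that the exponents arising as pointed limits fill exactly the closed interval between them. At the centre $y=0$ of the wall, the limiting exponent $z_*$ is given by

$$\arctan\frac{z_*}{\sqrt D}=\frac12\Big(\arctan\frac{z_-}{\sqrt D}+\arctan\frac{z_+}{\sqrt D}\Big).$$

A point held fixed under the unmodified Ricci flow moves according to $y_\tau=e\cdot Q+h\sum_aP_a$, which is eventually at least $c$. It therefore leaves the wall, whose width is of order $\sqrt\tau$, and sees the ultraviolet exponent $z_+$. The optimal logarithmic rate for domain walls contrasts with the power law on compact torus bundles [9].

The condition $\omega_+\ne-\omega_-$ cannot be dropped. The wormholes of Theorem 1 have $\omega_+=-\omega_-$ and never become Lifshitz at the throat. We have not determined the late behaviour of general data with opposite ends, nor a rate in Theorem 3. All our results concern the diagonal planar ansatz (3), and the stability of the black branes (7) under perturbations that break this symmetry remains open.

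## References

1. R. S. Hamilton, J. Diff. Geom. **17**, 255 (1982).
2. D. M. DeTurck, J. Diff. Geom. **18**, 157 (1983).
3. M. Headrick, T. Wiseman, Class. Quantum Grav. **23**, 6683 (2006).
4. S. Kachru, X. Liu, M. Mulligan, Phys. Rev. D **78**, 106005 (2008).
5. R. Cartas-Fuentevilla, A. Herrera-Aguilar, J. A. Herrera-Mendoza, *Constructing Lifshitz spaces using the Ricci flow*, arXiv:1812.06239.
6. R. Cartas-Fuentevilla, M. de la Cruz, A. Herrera-Aguilar, J. A. Herrera-Mendoza, D. F. Higuita-Borja, *Evolution of Lifshitz metric anisotropies in Einstein-Proca theory under the Ricci-DeTurck flow*, arXiv:2205.07491.
7. J. Lauret, J. Reine Angew. Math. **650**, 1 (2011).
8. R. Hamilton, J. Isenberg, Commun. Anal. Geom. **1**, 543 (1993).
9. J. Lott, N. Sesum, Comment. Math. Helv. **89**, 1 (2014); numbering as in arXiv:1102.4384.
10. J. Lott, *Under Ricci flow, a 3-torus goes flat*, arXiv:2608.30027.
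11. M. Jablonski, P. Petersen, M. B. Williams, J. Reine Angew. Math. **713**, 181 (2016); M. B. Williams, H. Wu, ibid. **713**, 225 (2016).
12. T. Marxen, *Ricci flow on a class of noncompact warped product manifolds*, J. Geom. Anal. **28** (2018).
13. E. Bahuaud, E. Woolgar, *Asymptotically hyperbolic normalized Ricci flow and rotational symmetry*, arXiv:1506.06806.
14. R. Jouttijärvi, K. Kroencke, L. Yudowitz, *Static vacuum spacetimes with Λ<0 as attractors of the Ricci-harmonic flow*, arXiv:2604.22585.
15. A. Thompson, *Inhomogeneous deformations of Einstein solvmanifolds*, arXiv:2305.05923; R. A. Lafuente, A. Thompson, *Expanding Ricci solitons and Higgs bundles*, arXiv:2506.11362.
16. G. T. Horowitz, R. C. Myers, Phys. Rev. D **59**, 026005 (1998).
17. W.-X. Shi, J. Diff. Geom. **30**, 223 (1989); B.-L. Chen, X.-P. Zhu, ibid. **74**, 119 (2006).
18. G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996).
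19. B. Kleiner, J. Lott, *Notes on Perelman's papers*, Geom. Topol. **12**, 2587 (2008).
20. B. Andrews, J. Clutterbuck, J. Differential Equations **246**, 4268 (2009).
21. K. A. Brakke, *The Motion of a Surface by Its Mean Curvature* (Princeton, 1978); K. Ecker, G. Huisken, Ann. Math. **130**, 453 (1989).
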